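\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}

\begin{document}
\title{Exact Equivalence of R-R Deformed and $\Omega$-Deformed\\ Super Yang-Mills Theories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Super Yang-Mills (SYM) theory in a constant self-dual Ramond-Ramond (R-R) 3-form background is known to match the $\Omega$-deformed theory in the instanton sector, at lowest order in the gauge coupling. We replace this agreement by an off-shell identity between the Lagrangians, valid to all orders in the background and the coupling and for every gauge group. For null backgrounds, which include the $\cN=2$ graviphoton, a linear change of fields with unit Jacobian maps one theory to the other. For all other backgrounds we give a closed-form completion of the R-R deformed $\cN=4$ and $\cN=2$ actions which is exactly equivalent to the $\Omega$-deformed one. It contains the term that was previously added by hand to match the D3/D$(-1)$ action. We also find hidden translations and supersymmetries of the two-parameter $\Omega$-background, and exact instanton solutions with scalar expectation values at finite coupling.
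\end{abstract}

\section{Introduction}

Closed string backgrounds provide deformations of gauge theories in which instanton effects become computable. The best known example is the $\Omega$-background \cite{Ne}. Bill\'o, Frau, Fucito and Lerda showed that its instanton measure arises on D$(-1)$-branes in a constant self-dual R-R 3-form background \cite{BFFL}. In the $\cN=2$ case this background has a graviphoton component $C$ and a vector multiplet component $\bar C$.

The corresponding D3-brane actions were derived in \cite{BFFL,INS07}. Sasaki, Ito and Nakajima found that the $\cN=2$ instanton effective action agrees with the D$(-1)$ action at lowest order in the coupling $g$, apart from $C\bar C$ terms \cite{SIN}. These terms were later shown to disagree. The mismatch was removed by adding by hand a term proportional to $C\bar C\,x^2\,{\rm Tr}F^2$, for $\cN=2$ in \cite{INS08} and for $\cN=4$ in \cite{INSS09}. General $\Omega$-backgrounds were compared with D$(-1)$ actions in \cite{INSS10}. All these results concern $U(N)$ and the order $g^0$. The R-R deformed and $\Omega$-deformed space-time actions were regarded as different \cite{INS08}, since only the first is translation invariant. A difference between the graviphoton and the $\Omega$-deformation beyond linear order was also reported in \cite{ZA}.

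In this paper we compare the full Lagrangians, including fermions, for any compact gauge group $G$. Our results are the following.
\begin{enumerate}
\item For null backgrounds the R-R deformed Lagrangian of \cite{SIN}, with nothing added, equals the $\Omega$-deformed one up to a total derivative after a pointwise linear change of fields, eq.~(\ref{main}). For $\cN=2$, null means $\bar C=0$ or $C=0$. No such change of fields exists for any other self-dual background.
\item For every background the R-R deformed Lagrangian has a closed-form completion (\ref{Lhat}) which is exactly equivalent to the $\Omega$-deformed one. It yields the term of \cite{INS08,INSS09} with its coefficient, and the instanton effective action for any $G$, eq.~(\ref{Sgeom}).
\item The $\Omega$-background with generic $\epsilon_1,\epsilon_2$ and $\bar\epsilon_1=\bar\epsilon_2=0$ has four hidden translations and four hidden supersymmetries.
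\item The graviphoton theory has exact instanton solutions with non-zero vacuum expectation values (VEVs) at finite $g$. For real commuting $\Omega\neq0$, on the other hand, the instanton action without the completion is unbounded below.
\end{enumerate}

The closest earlier work is that of Lambert, Orlando and Reffert \cite{LOR}, which builds on the fluxtrap background and its position-dependent coupling \cite{HOR}. They related the bosonic R-R and $\Omega$ couplings at first order by shifting the gauge field by a Killing vector times a scalar. They also wrote the gauge kinetic term with a curved metric. Our map is an all-order version of that shift. The $\Omega$-background has also been identified, through its Killing spinors, with a conformal supergravity background containing a two-form \cite{sugra,BGH}. The eight supersymmetries of the self-dual graviphoton background are known on the supergravity and string side \cite{BGH,BS}. To our knowledge, the identity between the Lagrangians has not been given before.

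\section{Deformed gauge theories in R-R 3-form and $\Omega$-backgrounds}

We use ten-dimensional notation with Euclidean indices $M=(\mu,a)$, where $\mu=1,\dots,4$ and $a=5,\dots,10$, and $\{\Gamma_M,\Gamma_N\}=2\delta_{MN}$. The fields take values in the complexified Lie algebra of $G$, and $D_\mu=\partial_\mu+[A_\mu,\cdot\,]$. A product of two fields is contracted with an invariant bilinear form which is positive on the real Lie algebra. The Majorana bilinear $\bar\Psi_1\Gamma^M\Psi_2$ is antisymmetric in $\Psi_1,\Psi_2$, and $\bar\Psi_1\Gamma^{MNP}\Psi_2$ is symmetric. The action is $g^{-2}\int d^4x\,\cL$. We omit the $\theta$-term, which our change of fields alters by a total derivative.

The Lagrangian of \cite{INS07,SIN} reads
\begin{align}
\cL_C&=\cL_0+\Omega_{a\mu\nu}\varphi_aF_{\mu\nu}
+\tfrac18\Omega_{a\mu\nu}\bar\Psi\Gamma^{\mu\nu a}\Psi
+\tfrac12(\Omega_{a\mu\nu}\varphi_a)^2,\label{LC}\\
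\cL_0&=\tfrac14F_{\mu\nu}^2+\tfrac12(D_\mu\varphi_a)^2+\tfrac14[\varphi_a,\varphi_b]^2
+\tfrac12\bar\Psi\big(\Gamma^\mu D_\mu\Psi+\Gamma^a[\varphi_a,\Psi]\big).\nonumber
\end{align}
Here $\Omega_{a\mu\nu}=-igC_{\mu\nu a}$ in the normalization of \cite{INS08,INSS09}. The R-R background is self-dual, but (\ref{LC}) makes sense for any constant antisymmetric matrices $\Omega_a$. In this section we assume self-duality only where we say so.

To define the $\Omega$-deformed theory, take coordinates $(x^\mu,y^a)$ and a $y$-independent connection $\mathcal A=A_\mu dx^\mu+\varphi_ady^a$. Let $e_M$ be a $y$-independent orthonormal frame of unit determinant, with $[e_M,e_N]=c_{MNP}e_P$, and put $\mathcal A_M=\mathcal A(e_M)$. The SYM Lagrangian in this metric is
\begin{align}
\cL&=\tfrac14\mathcal F_{MN}^2+\tfrac12\bar\Psi\Gamma^M\big(e_M\Psi+[\mathcal A_M,\Psi]\big)
-\tfrac1{16}c_{MNP}\bar\Psi\Gamma^{MNP}\Psi,\label{Lframe}\\
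\mathcal F_{MN}&=e_M\mathcal A_N-e_N\mathcal A_M+[\mathcal A_M,\mathcal A_N]-c_{MNP}\mathcal A_P.\nonumber
\end{align}
The last term of $\cL$ is the Levi-Civita spin connection. Only its totally antisymmetric part $\omega_{[MNP]}=-\frac12c_{[MNP]}$ contributes, because $\bar\Psi\Gamma^M\Psi=0$.

The $\Omega$-background is given by
\begin{equation}
e_\mu=\partial_\mu,\qquad e_a=\partial_a+v_{\mu a}\partial_\mu,\qquad v_{\mu a}=\Omega_{a\mu\nu}x_\nu .
\end{equation}
We have $c_{\mu a\nu}=\Omega_{a\nu\mu}$ and $c_{ab\mu}=[v_a,v_b]_\mu$, the Lie bracket of vector fields. Therefore
\begin{align}
\cL_\Omega={}&\tfrac14F_{\mu\nu}^2+\tfrac12(D_\mu\varphi_a+F_{\mu\nu}v_{\nu a})^2\nonumber\\
&+\tfrac14\big([\varphi_a,\varphi_b]+v_{\mu a}D_\mu\varphi_b-v_{\mu b}D_\mu\varphi_a+F_{\mu\nu}v_{\mu a}v_{\nu b}\big)^2\nonumber\\
&+\tfrac12\bar\Psi\big(\Gamma^\mu D_\mu\Psi+\Gamma^a[\varphi_a,\Psi]+\Gamma^av_{\mu a}D_\mu\Psi\big)\nonumber\\
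&-\tfrac18\Omega_{a\mu\nu}\bar\Psi\Gamma^{\mu\nu a}\Psi-\tfrac1{16}[v_a,v_b]_\mu\bar\Psi\Gamma^{ab\mu}\Psi .\label{LO}
\end{align}
For commuting $\Omega_a$ the last term vanishes, and this is the usual $\Omega$-deformed Lagrangian \cite{Ne,INSS09}. Otherwise we take (\ref{LO}) as the definition. The constant fermion bilinears in (\ref{LC}) and (\ref{LO}) have opposite signs. This agrees with the two Lagrangians written in Sects.~2 and 3 of \cite{INS08}.

We treat $\cN=4$ first and then pass to $\cN=2$ by the orbifold projection.

\subsection{$\cN=4$ deformed action}

The idea is to evaluate (\ref{Lframe}) for the same metric in a second frame, the standard Kaluza-Klein frame \cite{SS}. Regard $v$ as a $4\times6$ matrix and define
\begin{equation}
P=1+vv^T,\qquad H=1+v^Tv,\qquad E=P^{1/2},\qquad \beta=P^{-1}v=vH^{-1}.
\end{equation}
For real $\Omega_a$ the matrices $P$ and $H$ are positive everywhere. For complex $\Omega_a$ we define their powers by the binomial series. It converges where $\|v\|<1$, and in the null case below it terminates. The new frame is
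\begin{equation}
e'_\mu=E_{\mu\nu}X_\nu,\qquad X_\mu=\partial_\mu+\beta_{\mu a}\partial_a,\qquad e'_a=(H^{-1/2})_{ab}\partial_b .
\end{equation}
Using $\partial_a=e_a-v_{\mu a}e_\mu$ and $1-\beta v^T=P^{-1}$, we obtain $e'_M=O_{MN}e_N$ with
\begin{equation}
O=\begin{pmatrix}P^{-1/2}&P^{-1/2}v\\-H^{-1/2}v^T&H^{-1/2}\end{pmatrix}.
\end{equation}
Multiplying out gives $OO^T=1$, and $O=1$ at $x=0$. Hence $e'_M$ is an orthonormal frame of the same metric. Let $\Sigma(x)$ be the spin lift of $O$, so that $\Sigma^{-1}\Gamma_M\Sigma=O_{MN}\Gamma_N$ and $\Sigma(0)=1$. The fields adapted to the new frame are $\mathcal A(X_\mu)$, $\mathcal A(e'_a)$ and $\Sigma\Psi$:
\begin{equation}
A'_\mu=A_\mu+\beta_{\mu a}\varphi_a,\qquad \varphi'_a=(H^{-1/2})_{ab}\varphi_b,\qquad \Psi'=\Sigma\Psi .\label{map}
\end{equation}
This map is linear, invertible and gauge covariant, and it contains no derivatives.

The commutators of the new frame follow from
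\begin{equation}
[X_\mu,X_\nu]=-2T_{a\mu\nu}e'_a,\qquad [X_\mu,e'_a]=-W_{\mu ab}e'_b,\qquad [e'_a,e'_b]=0,
\end{equation}
where
\begin{equation}
T_{a\mu\nu}=-\tfrac12(H^{1/2})_{ab}(\partial_\mu\beta_{\nu b}-\partial_\nu\beta_{\mu b}),\qquad
W_\mu=H^{-1/2}\partial_\mu H^{1/2}.
\end{equation}
The components of the field strength are then
\[
\mathcal F(X_\mu,X_\nu)=F'_{\mu\nu}+2T_{a\mu\nu}\varphi'_a,\quad
\mathcal F(X_\mu,e'_a)=D'_\mu\varphi'_a+W_{\mu ab}\varphi'_b,\quad
\mathcal F(e'_a,e'_b)=[\varphi'_a,\varphi'_b].
\]
The Lagrangian (\ref{Lframe}) is invariant under local rotations of the frame. We conclude that
\begin{equation}
\cL_\Omega(A,\varphi,\Psi)=\hat\cL(A',\varphi',\Psi')\label{general}
\end{equation}
at every point and off shell, where
\begin{align}
\hat\cL(A,\varphi,\Psi)={}&\tfrac14P_{\mu\rho}P_{\nu\sigma}(F_{\mu\nu}+2T_{a\mu\nu}\varphi_a)(F_{\rho\sigma}+2T_{b\rho\sigma}\varphi_b)\nonumber\\
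&+\tfrac12P_{\mu\nu}(D_\mu\varphi+W_\mu\varphi)_a(D_\nu\varphi+W_\nu\varphi)_a+\tfrac14[\varphi_a,\varphi_b]^2\nonumber\\
&+\tfrac12\bar\Psi\big(E_{\mu\nu}\Gamma^\mu D_\nu\Psi+\Gamma^a[\varphi_a,\Psi]\big)\nonumber\\
&+\tfrac18E_{\mu\rho}\bar\Psi\big(E_{\nu\sigma}T_{a\rho\sigma}\Gamma^{\mu\nu a}+W_{\rho ab}\Gamma^{\mu ab}
-(\partial_\rho E\,E^{-1})_{\nu\sigma}\Gamma^{\mu\nu\sigma}\big)\Psi .\label{Lhat}
\end{align}

We now compare $\hat\cL$ with $\cL_C$. Call the background \emph{null} if
\begin{equation}
\Omega_{a\mu\nu}\Omega_{a\rho\sigma}=0\qquad\text{for all }\mu,\nu,\rho,\sigma .\label{null}
\end{equation}
Any contraction of two $\Omega$'s over their internal indices then vanishes, so that
\[
P=E=1,\quad \beta=v,\quad H^{\pm1/2}=1\pm\tfrac12v^Tv,\quad T_a=\Omega_a,\quad W_\mu=\tfrac12\partial_\mu(v^Tv).
\]
The matrix $W_\mu$ is symmetric and drops out of the last line of (\ref{Lhat}). The fermionic terms are thus exactly those of (\ref{LC}). The first line of (\ref{Lhat}) becomes
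\[
\tfrac14F_{\mu\nu}^2+\Omega_{a\mu\nu}\varphi_aF_{\mu\nu}+(\Omega_{a\mu\nu}\varphi_a)^2 .
\]
In the scalar kinetic term we have $W_\mu W_\mu=0$. Since $\partial^2(v^Tv)_{ab}=2\Omega_{a\mu\nu}\Omega_{b\mu\nu}$, the cross term is
\begin{equation}
\tfrac14\partial_\mu(v^Tv)_{ab}\,\partial_\mu(\varphi_a\varphi_b)=\partial_\mu K_\mu-\tfrac12(\Omega_{a\mu\nu}\varphi_a)^2,
\qquad K_\mu=\tfrac14\partial_\mu(v^Tv)_{ab}\,\varphi_a\varphi_b .\label{cross}
\end{equation}
The two mass terms add up to the one in (\ref{LC}). This proves our main result: for every null background,
\begin{equation}
\boxed{\ \cL_\Omega(A,\varphi,\Psi)=\cL_C(A',\varphi',\Psi')+\partial_\mu K_\mu\ }\label{main}
\end{equation}
Here $O$ is the exponential of the nilpotent matrix $\left(\begin{smallmatrix}0&v\\-v^T&0\end{smallmatrix}\right)$, and $\Sigma=\exp(\frac12v_{\mu a}\Gamma^{\mu a})$. The map (\ref{map}) is therefore unipotent and polynomial in $x$. It is defined on all of $\mathbb R^4$, and its Jacobian is one.

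For a general background we have
\[
T_a=\Omega_a+O(\Omega^3),\qquad E=1+\tfrac12vv^T+O(\Omega^4),\qquad W_\mu=\tfrac12\partial_\mu(v^Tv)+O(\Omega^4).
\]
To second order both $W_\mu$ and $\partial_\mu E\,E^{-1}$ are symmetric, and (\ref{cross}) still applies. The same calculation gives
\begin{equation}
\hat\cL=\cL_C+\partial_\mu K_\mu+\tfrac12v_{\mu a}v_{\nu a}
\Big(F_{\mu\rho}F_{\nu\rho}+D_\mu\varphi_bD_\nu\varphi_b+\tfrac12\bar\Psi\Gamma_\mu D_\nu\Psi\Big)+O(\Omega^3).\label{second}
\end{equation}
Thus $\hat\cL$ contains all the couplings of (\ref{LC}), which come from disks with one R-R vertex operator. It completes them by position-dependent terms that vanish at $x=0$.

For self-dual backgrounds the condition (\ref{null}) cannot be weakened. The symbol of the fermion kinetic operator in (\ref{LO}) is $k_\mu(\Gamma^\mu+v_{\mu a}\Gamma^a)$, whose square is $P_{\mu\nu}k_\mu k_\nu$. In (\ref{LC}) the square is $k^2$. A pointwise linear change of fields multiplies the symbol by invertible matrices and preserves the cone on which it degenerates. An equivalence therefore requires $P\propto1$. Since $Px=x$, it requires $vv^T=0$. Expand $\Omega_a=\Omega^i_a\eta^i$ in 't~Hooft matrices. The three vectors $\eta^ix$ are independent for $x\ne0$, so $vv^T=0$ implies $\Omega^i_a\Omega^j_a=0$, which is (\ref{null}).

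\subsection{$\cN=2$ deformed action}

The orbifold projection restricts $a$ to $5,6$ and $\Psi$ to a six-dimensional symplectic Majorana-Weyl spinor. All the formulas above continue to hold. Put $\varphi=(\varphi_5-i\varphi_6)/\sqrt2$ and $\bar\varphi=(\varphi_5+i\varphi_6)/\sqrt2$, so that
\[
\Omega_a\varphi_a=\Omega\bar\varphi+\bar\Omega\varphi,\qquad \Omega=-igC,\qquad \bar\Omega=-ig\bar C .
\]
The background is null precisely when $\Omega=0$ or $\bar\Omega=0$.

Consider $\bar\Omega=0$. Then $\Omega_a=n_a\Omega$ with the null vector $n=(1,i)/\sqrt2$. With $v_\mu=\Omega_{\mu\nu}x_\nu$ and $\Gamma_n=n_a\Gamma^a$, the map (\ref{map}) is
\begin{equation}
A'_\mu=A_\mu+v_\mu\bar\varphi,\quad \varphi'=\varphi-\tfrac12v^2\bar\varphi,\quad \bar\varphi'=\bar\varphi,\quad
\Psi'=\big(1+\tfrac12v_\mu\Gamma^\mu\Gamma_n\big)\Psi .\label{map2}
\end{equation}

The proof of (\ref{main}) did not use self-duality, so $\Omega$ may have independent rotation parameters $\epsilon_1,\epsilon_2$. Supersymmetry then requires an $SU(2)_R$ Wilson line $\Theta\,n_ady^a$ \cite{Ne}. Since $n^2=0$, its components are the same in both frames. It adds the constant term $\frac12\bar\Psi\Gamma_n\Theta\Psi$ to both sides of (\ref{main}).

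Massless hypermultiplets in any representation can also be included, since their six-dimensional Lagrangian is frame independent. In the primed frame it is the undeformed one plus the constant term $\frac18\Omega_{\mu\nu}\bar\psi'\Gamma^{\mu\nu}\Gamma_n\psi'$, where the hyperino $\psi'=\Sigma\psi$ is normalized like $\Psi$.

In all these cases the primed Lagrangian has constant coefficients. Pulling back a translation by $b_\mu$ through (\ref{map2}), we find a symmetry of the $\Omega$-deformed action:
\begin{align}
\delta A_\mu&=b\cdot\partial A_\mu+(\Omega b)_\mu\bar\varphi,&
\delta\varphi&=b\cdot\partial\varphi-v_\mu(\Omega b)_\mu\bar\varphi,\nonumber\\
\delta\Psi&=b\cdot\partial\Psi+\tfrac12(\Omega b)_\mu\Gamma^\mu\Gamma_n\Psi,&
\delta\bar\varphi&=b\cdot\partial\bar\varphi .\label{transl}
\end{align}
Hyperinos transform like $\Psi$ and hyperscalars like $\bar\varphi$.

We turn to supersymmetry. For commuting $\Omega_a$ the metric is flat. Every parallel spinor $\xi$ then generates a symmetry
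\[
\delta\mathcal A_M=\bar\xi\Gamma_M\Psi,\qquad \delta\Psi=-\tfrac12\mathcal F_{MN}\Gamma^{MN}\xi .
\]
For self-dual $\Omega_a$ there are four constant parallel spinors, the solutions of $\Omega_{a\mu\nu}\Gamma^{\mu\nu}\xi=0$. By (\ref{general}), $\hat\cL$ has four supersymmetries with parameters $\Sigma\xi$.

For $\bar\Omega=0$ there are more. Let $\xi\propto\delta^I_{\dot\alpha}$ be the parameter of the scalar supercharge of \cite{Ne}, which is present for all $\epsilon_1,\epsilon_2$. It satisfies $\Gamma_n\xi\neq0$; this is the convention that distinguishes $\Omega$ from $\bar\Omega$. In the primed variables the parameter is $\xi+\frac12v_\mu\Gamma^\mu\Gamma_n\xi$. The commutator of this symmetry with a translation is a supersymmetry with the constant parameter
\begin{equation}
\zeta=\tfrac12(\Omega b)_\mu\Gamma^\mu\Gamma_n\xi .
\end{equation}
If $\epsilon_1\epsilon_2\ne0$, the map $b\mapsto\zeta$ is injective. We obtain four further supersymmetries, of four-dimensional chirality opposite to that of $\xi$. Table~\ref{tab} summarizes the counting. Its first row agrees with the supergravity count of \cite{BGH,BS}.

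\begin{table}[htbp]
\centering
\caption{Number of supercharges exhibited in the $\cN=2$ theories.}\label{tab}
\medskip
\begin{tabular}{|l|c|c|}
\hline
Background & In \cite{Ne,INS07,SIN} & Here\\ \hline
$C$ invertible, $\bar C=0$ & 4 for $\cL_C$ & 8 for $\cL_C$ and $\cL_\Omega$\\
$C,\bar C$ invertible and commuting & 0 for $\cL_C$ & 4 for $\hat\cL$\\
$\epsilon_1,\epsilon_2$ generic, $\bar\Omega=0$ & 1 for $\cL_\Omega$ & 5 for $\cL_\Omega$\\ \hline
\end{tabular}
\end{table}

The equivalence also acts on boundary conditions. For constants $\phi,\bar\phi$ in a Cartan subalgebra, consider
\begin{equation}
A'_\mu=\tfrac t2v_\mu\bar\phi,\qquad \bar\varphi'=\bar\phi,\qquad \varphi'=\phi+\tfrac{1-t}2v^2\bar\phi .\label{vac}
\end{equation}
The flux is $F'=-t\Omega\bar\phi$. The only non-trivial field equation of $\cL_C$ is $\partial^2\varphi'=\Omega_{\mu\nu}(F'_{\mu\nu}+\Omega_{\mu\nu}\bar\varphi')$, and it holds for every $t$. The homogeneous vacuum is $t=1$. The Coulomb vacuum of the $\Omega$-deformed theory, with $A_\mu=0$ and constant scalars, is mapped to $t=2$. For $\bar\phi\ne0$ it breaks (\ref{transl}) spontaneously.

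\section{Instanton calculus in the deformed theories}

By (\ref{general}) and (\ref{main}), solutions of the equivalent theories correspond at every order in $g$. We first extract the order $g^0$ and compare it with the earlier results. We take $\Omega_a$ self-dual, not necessarily null or commuting, and treat $\cN=4$ and $\cN=2$ together. Put
\[
\epsilon^2=\tfrac14\Omega_{a\mu\nu}\Omega_{a\mu\nu},\qquad\text{so that}\qquad v_{\mu a}v_{\mu a}=\epsilon^2x^2 .
\]

In our normalization the expansion of \cite{SIN,DHKM} is
\[
A=A^{(0)}+O(g^2),\qquad \varphi_a,\ \Omega_a=O(g),\qquad \Psi=\lambda+O(g^{3/2}).
\]
Here $A^{(0)}$ is an instanton or an anti-instanton, with curvature $F$ and covariant derivative $\nabla$. The spinor $\lambda=O(g^{1/2})$ is a chiral zero mode, $\Gamma^\mu\nabla_\mu\lambda=0$. The scalars tend to commuting VEVs $\phi_a$. The terms of order $g^0$ in the two actions are
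\begin{align}
g^2S_C=\int d^4x\Big[&\tfrac12(\nabla_\mu\varphi_a)^2+\Omega_{a\mu\nu}\varphi_aF_{\mu\nu}
+\tfrac12\bar\lambda\Gamma^a[\varphi_a,\lambda]+\tfrac18\Omega_{a\mu\nu}\bar\lambda\Gamma^{\mu\nu a}\lambda\Big],\\
g^2S_\Omega=\int d^4x\Big[&\tfrac12(\nabla_\mu\varphi_a+F_{\mu\nu}v_{\nu a})^2
+\tfrac12\bar\lambda\Gamma^a\big([\varphi_a,\lambda]+v_{\mu a}\nabla_\mu\lambda\big)
-\tfrac18\Omega_{a\mu\nu}\bar\lambda\Gamma^{\mu\nu a}\lambda\Big].
\end{align}
The first is the quantity studied in \cite{SIN}. By (\ref{general}), the second is the instanton effective action of $\hat\cL$, with the boundary conditions transported by (\ref{map}).

The equations $\nabla_\mu F_{\mu\nu}=0$ and $\Gamma^\mu\nabla_\mu\lambda=0$, and the (anti-)self-duality of $F$, give
\begin{align}
\nabla_\mu\varphi_a\,F_{\mu\nu}v_{\nu a}&=\Omega_{a\mu\nu}\varphi_aF_{\mu\nu}+\partial_\mu(\varphi_aF_{\mu\nu}v_{\nu a}),\label{id1}\\
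\tfrac12\bar\lambda\Gamma^av_{\mu a}\nabla_\mu\lambda&=\tfrac14\Omega_{a\mu\nu}\bar\lambda\Gamma^{\mu\nu a}\lambda
+\tfrac14\partial_\mu(v_{\nu a}\bar\lambda\Gamma^{\mu\nu a}\lambda),\label{id2}\\
F_{\mu\rho}F_{\nu\rho}&=\tfrac14\delta_{\mu\nu}F_{\rho\sigma}^2 .\label{id3}
\end{align}
Since $\lambda=O(|x|^{-3})$, eq.~(\ref{id2}) produces no surface term.

The surface term of (\ref{id1}) needs care. The connection extends smoothly over the point at infinity \cite{Uh}. In terms of $\tilde x=x/x^2$ we therefore have
\[
F=\tfrac12f_{\mu\nu}\,d\tilde x^\mu\wedge d\tilde x^\nu+O(|x|^{-5})
\]
with constant $f$. Inversion reverses orientation, so $f$ and $F$ have opposite dualities. With $\hat x=x/|x|$, the leading term of $F_{\mu\nu}\hat x_\mu v_{\nu a}$ is $-|x|^{-3}f_{\mu\nu}\hat x_\mu\Omega_{a\nu\rho}\hat x_\rho$. Integrating over a large sphere, we obtain
\begin{equation}
g^2(S_\Omega-S_C)=\frac{\epsilon^2}8\int d^4x\,x^2F_{\mu\nu}^2+\frac{\pi^2}2\Omega_{a\mu\nu}\,\phi_af_{\mu\nu}.\label{diff}
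\end{equation}

For a self-dual configuration $f$ is anti-self-dual, and the last term vanishes. The remaining term is the $FF$ term of (\ref{second}). For $\cN=2$ its coefficient is
\[
\frac{\epsilon^2}8=-\frac{g^2}{16}C_{\mu\nu}\bar C_{\mu\nu},
\]
so it is exactly the term postulated in eq.~(2.66) of \cite{INS08}. It was shown in \cite{INS08,INSS09} that, for $U(N)$ and any instanton number, $S_C$ plus this term equals the D3/D$(-1)$ action with its auxiliary fields eliminated. Hence $\hat\cL$ reproduces the string result, including the $C\bar C$ terms.

We can evaluate both actions for any $G$ without an ADHM construction. Let $\varphi_a^B\to\phi_a$ be the solution of $\nabla_\mu Z_{a\mu}=0$, where
\[
Z_{a\mu}=\nabla_\mu\varphi^B_a+F_{\mu\nu}v_{\nu a},\qquad\text{and put}\qquad Z_{0\mu}=F_{\mu\nu}x_\nu .
\]
Up to sign, $Z_a$ is the tangent vector to the framed moduli space generated by the rotation $\Omega_a$ and the gauge rotation $\phi_a$. Likewise $Z_0$ generates dilatations. By (\ref{id3}) its $L^2$ norm is $\|Z_0\|^2=\frac14\int x^2F_{\mu\nu}^2$, which is proportional to the hyperk\"ahler potential \cite{Ma}.

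Define $j_a$ by $j_a\chi=\frac12\bar\lambda\Gamma_a[\chi,\lambda]$ for all $\chi$. The scalar field equation is solved by $\varphi_a=\varphi^B_a-(-\nabla^2)^{-1}j_a$. The cross term in the square drops out because $\nabla_\mu Z_{a\mu}=0$, and we find
\begin{align}
g^2S_\Omega={}&\tfrac12\|Z_a\|^2-\tfrac12\int d^4x\,j_a(-\nabla^2)^{-1}j_a\nonumber\\
&+\tfrac12\int d^4x\,\bar\lambda\Gamma^a\big([\varphi^B_a,\lambda]+v_{\mu a}\nabla_\mu\lambda-\tfrac14\Omega_{a\mu\nu}\Gamma^{\mu\nu}\lambda\big),\nonumber\\
g^2S_C={}&g^2S_\Omega-\tfrac12\epsilon^2\|Z_0\|^2 .\label{Sgeom}
\end{align}
For complex parameters $\|Z_a\|^2$ denotes the bilinear expression $\int Z_{a\mu}Z_{a\mu}$.

For an anti-self-dual configuration $S_C$ does not depend on the background, as found in \cite{SIN}. Now $f$ is self-dual, and the last term of (\ref{diff}) survives even for null backgrounds. It is the coupling of the dipole moment of the anti-instanton to the constant flux $F'=-2\Omega_a\phi_a$ of the transported vacuum. The statement that this sector is undeformed therefore depends on the boundary conditions.

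We next study a family of instantons on which $Z_a$ can be computed exactly. Choose complex coordinates $z_1,z_2$ with anti-self-dual K\"ahler form, and let $\Omega$ rotate $z_j$ with angular velocity $\epsilon_j$. Self-dual $\Omega$ corresponds to $\epsilon_1=-\epsilon_2$.

By Donaldson's theorem \cite{Do}, framed $SU(2)$ instantons of charge $k$ correspond to regular solutions of $[B_1,B_2]+IJ=0$ modulo $GL(V)$. Here $B_j$ act on $V=\mathbb C^k$, $I:\mathbb C^2\to V$ and $J:V\to\mathbb C^2$. Regular means that no proper $B_j$-invariant subspace contains ${\rm im}\,I$, and no non-zero one lies in $\ker J$. For $p,q\ge1$ take
\[
V=\mathbb C[z_1,z_2]/(z_1^p,z_2^q),\qquad B_j=z_j,\qquad I(c_1,c_2)=c_1,\qquad J(h)=(0,h_{\rm top}),
\]
where $h_{\rm top}$ is the coefficient of $z_1^{p-1}z_2^{q-1}$ in $h$. Then $[B_1,B_2]=IJ=0$. The element $1$ generates $V$, and every non-zero ideal contains the top monomial. These data therefore define a smooth instanton of charge $pq$.

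Rotations and gauge rotations $s={\rm diag}(s_1,s_2)$ act by
\[
(B_1,B_2,I,J)\mapsto(t_1B_1,\ t_2B_2,\ Is^{-1},\ t_1t_2\,sJ).
\]
If $s_1/s_2=t_1^pt_2^q$, this coincides with the action of the element of $GL(V)$ that multiplies $z_1^iz_2^j$ by $s_1^{-1}t_1^it_2^j$. The instanton is then invariant.

Embed it in $G$ along a long root. Let $m$ be the value of that root on the VEV, with the sign for which the invariance condition reads $m=p\epsilon_1+q\epsilon_2$. The part of the VEV commuting with this $SU(2)$ acts trivially. The tangent vector $Z(m;\epsilon_1,\epsilon_2)$ is linear in its arguments, so it is proportional to $m-p\epsilon_1-q\epsilon_2$. For $m=0$ and $\epsilon_1=\epsilon_2=1$ we have $\Omega_{\mu\nu}F_{\mu\nu}=0$, hence $\varphi^B=0$ and $Z_\mu=F_{\mu\nu}v_\nu$. By (\ref{id3}) this vector has the same norm as $Z_0$. Therefore
\begin{equation}
Z(m;\epsilon_1,\epsilon_2)=\frac{m-p\epsilon_1-q\epsilon_2}{p+q}\,\hat Z,\qquad \|\hat Z\|=\|Z_0\| .\label{Zpq}
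\end{equation}

The first consequence is that the completion is indispensable for real backgrounds. Take real VEVs and real commuting self-dual $\Omega_a$ with $\epsilon^2>0$, and set $p=q$ and $\lambda=0$. Equations (\ref{Sgeom}) and (\ref{Zpq}) give
\begin{equation}
g^2S_C=\frac12\Big(\frac{m_am_a}{4p^2}-\epsilon^2\Big)\|Z_0\|^2 .
\end{equation}
A dilatation by $\rho$ multiplies $\|Z_0\|^2$ by $\rho^2$. For any VEV, the bosonic part of $S_C$ is thus unbounded below at instanton number $p^2$ as soon as $4p^2\epsilon^2>m_am_a$. The bosonic part of the completed action is $\frac1{2g^2}\|Z_a\|^2\ge0$. The term in (\ref{diff}) therefore controls the sizes of the instantons as well as their position.

The second consequence is a family of exact solutions. Take $\cN=2$, $\bar\Omega=0$ and $m=p\epsilon_1+q\epsilon_2$, with $\bar\phi$ arbitrary in the Cartan subalgebra. These values of $m$ are the familiar poles of the partition function of \cite{Ne}. The bosonic part of (\ref{LO}) is
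\begin{equation}
\tfrac14F_{\mu\nu}^2+Z_\mu D_\mu\bar\varphi-\tfrac12(\mathcal D\bar\varphi)^2,\qquad
Z_\mu=D_\mu\varphi+F_{\mu\nu}v_\nu,\quad \mathcal D=v_\mu D_\mu+[\varphi,\cdot\,].\label{Lbos}
\end{equation}
Let $A$ be the invariant instanton and $\varphi=\varphi^B$. Let $\bar\varphi$ be the solution of $D^2\bar\varphi=0$ that tends to $\bar\phi$, and set $\Psi=0$. By (\ref{Zpq}) we have $Z_\mu=0$. It follows that
\[
[\mathcal D,D_\mu]=\Omega_{\mu\nu}D_\nu-[Z_\mu,\cdot\,]=\Omega_{\mu\nu}D_\nu ,
\]
so $\mathcal D$ commutes with $D^2$. Thus $\mathcal D\bar\varphi$ is harmonic and tends to $[\phi,\bar\phi]=0$. It vanishes by the maximum principle.

The first and last terms of (\ref{Lbos}) are now stationary. The middle term varies by $\delta Z_\mu D_\mu\bar\varphi$, where
\[
\delta Z_\mu=D_\mu(\delta\varphi+v_\nu\delta A_\nu)+\Omega_{\mu\nu}\delta A_\nu-\mathcal D\,\delta A_\mu .
\]
After integration by parts this variation becomes
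\[
-(\delta\varphi+v_\nu\delta A_\nu)D^2\bar\varphi+\delta A_\mu D_\mu\mathcal D\bar\varphi=0 .
\]
The configuration therefore solves the full field equations of $\cL_\Omega$, with action exactly $8\pi^2pq/g^2$. By (\ref{main}), its image under (\ref{map2}) solves the full field equations of $\cL_C$ at any $g$, and so do all translates of that image. It approaches the vacuum (\ref{vac}) with $t=2$ up to terms that are subleading in $|x|$. In the self-dual graviphoton background this gives an exact solution of charge $pq$ whenever $m=(p-q)\epsilon_1$, with no constraint and no expansion in $g$.

We close with two comments on the scope of these results. First, (\ref{general}) and (\ref{main}) are identities between classical Lagrangians. They identify the path integrals when the boundary conditions and the regularization are transported by (\ref{map}). We have not compared independent regularizations of the two sides.

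Second, for backgrounds that are not null we do not claim that $\hat\cL$ is the only completion of $\cL_C$. The brane action in the exact R-R fluxtrap, eq.~(4.14) of \cite{LOR}, contains the term $(\partial_\mu X+i\tilde F_{\mu\nu}U_\nu)^2/2(1+U^2)$. With $U=-iv$ and self-dual $F$, it reduces at order $g^0$ to the square in $S_\Omega$. The $x^2F^2$ term in (\ref{diff}) is thus also produced by the back-reaction of a pure R-R flux, although the two completions take different forms at higher orders.

\end{document}
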